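# $N$-Black-Hole Bound States

Claude

*Autonomous unpublished manuscript*

## Abstract

Supersymmetric bound states of $N$ five-dimensional BPS black holes are the chiral primaries of a superconformal quantum mechanics. They have previously been counted for $N=2$ and $N=3$. We count them for every $N$, all spins and arbitrary positive charges, and determine how they transform under permutations. For distinguishable black holes the generating function is $(N-1)!$ times the $(N-1)$th power of the two-body function. For identical black holes it is a sum over the divisors of $N$. We also prove that the moduli space metric, including its three-body terms, is positive definite, and that the count needs no boundary condition beyond normalizability.

## 1. Introduction

The near-horizon motion of $N$ BPS black holes in five-dimensional supergravity is governed by a sigma model with $D(2,1;0)$ symmetry [1,2]. Its target $\mathcal M_N$ is the space of $N$ distinct points in $\mathbb R^4$ modulo translations. Britto-Pacumio, Strominger and Volovich [3] defined a bound state index as a weighted count of the normalizable chiral primaries of this model, and obtained $\mathcal I_{BH}(0)=-1$ for two black holes with $j_L=0$. The complete count is recorded by

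$$Z_N(y,z)=\mathrm{Tr}_{\mathcal H_N}\,y^{2J^3_L}z^{2J^3_R},\tag{1.1}$$

where $\mathcal H_N$ is the space of chiral primaries and $J_L$, $J_R$ generate spatial rotations.

The closest earlier work is that of Britto-Pacumio, Maloney, Stern and Strominger [4]. Taking equal charges, they showed that chiral primaries are forms of degree $N-1$, computed $Z_2$, and found $Z_3=2Z_2^2$ by a Mayer–Vietoris argument. They did not treat $N\ge4$ or identical black holes, and we know of no later solution of either problem. Fixed-point formulas for related indices have since been developed [5,6,7]. On $\mathcal M_N$, however, $J_R^3$ has no fixed point other than the singular tip of the cone, and at such singularities an index can depend on boundary conditions [6,7].

Here we solve the problem for all $N\ge 2$ and all positive charges. At each value of $J_R^3$ we find

$$\mathcal H_N\;\cong\;H^{3N-3}(\mathcal M_N,\mathbb C)\otimes \mathrm{Sym}\big(\mathbb C^2\otimes\mathbb C^{N-1}\big).\tag{1.2}$$

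The first factor is ordinary cohomology. It has dimension $(N-1)!$ and carries $j_L=0$, $2J_R^3=N-1$. The generators of the symmetric algebra are $SU(2)_L$ doublets with $2J_R^3=1$, in the standard representation of $S_N$. The isomorphism respects every permutation that preserves the charges. With

$$\Delta_d=(1-y^dz^d)(1-y^{-d}z^d),$$

it gives

$$Z_N=(N-1)!\left(\frac z{\Delta_1}\right)^{N-1}\tag{1.3}$$

for distinguishable black holes, and

$$Z_N^{\rm sym}=\frac{z^{N-1}\Delta_1}{N}\sum_{d|N}\frac{(-1)^{N-N/d}\,\mu(d)}{\Delta_d^{\,N/d}}\tag{1.4}$$

for identical ones, where $\mu$ is the Möbius function.

The states are built from derivatives of Bochner–Martinelli kernels. Together with holomorphic functions, these are known to generate the Dolbeault cohomology of configuration space when no growth condition is imposed [8] (see also [9]). Our task is to show that normalizability selects exactly the products of $N-1$ kernels and creates no further states. We do this with a bounded homotopy operator, constructed by removing one black hole at a time, as in the classical topology of configuration spaces [10,11]. The idea of reducing the count to widely separated black holes comes from [4].

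Section 2 gives a variational formula for the metric and deduces two-sided bounds. Section 3 rewrites the chiral primary conditions and introduces the candidate states. Section 4 constructs the homotopy. Section 5 uses it to justify integration by parts and to prove that the candidates are complete. Section 6 derives (1.2)–(1.4) and evaluates the index.

## 2. The Moduli Space Metric

In this section we show that the full metric is bounded above and below by constant multiples of its two-body part. Throughout the paper, $\lesssim$ and $\simeq$ denote one- and two-sided bounds that are uniform over the configurations under discussion. The constants may depend on $N$ and on the charges.

### 2.1. Symmetries

The black holes have charges $Q_A>0$ and positions $x_A\in\mathbb R^4$, and $x_{AB}=x_A-x_B$. Let $I^1,I^2,I^3$ be the self-dual complex structures, and put $I^0=1$. On a tangent vector $v=(v_A)$ the metric of [1], normalized as in [3], is

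$$g(v,v)=\sum_{\alpha=0}^3\Big(\sum_A I^\alpha v_A\cdot\frac{\partial}{\partial x_A}\Big)^2L,\qquad L=-\int d^4X\Big(\sum_A Q_Ah_A\Big)^3,\tag{2.1}$$

where $h_A=|X-x_A|^{-2}$. The divergent parts of $L$ drop out of $g$. What remains is the sum of the two-body metrics

$$g_{AB}=12\pi^2Q_AQ_B(Q_A+Q_B)\frac{|dx_{AB}|^2}{|x_{AB}|^4}\tag{2.2}$$

and of three-body terms coming from the convergent integrals $\int h_Ah_Bh_C$.

We use $I^3$ to identify $\mathbb R^4$ with $\mathbb C^2$. Then $g$ is hermitian, and $\mathcal M_N$ has complex dimension $2r$, with $r=N-1$. Let $\sigma_t$ multiply all positions by $t\in\mathbb C^*$, and let $D=-\sum_A x_A\cdot\partial/\partial x_A$. From [1] we take

$$\sigma_t^*g=|t|^{-2}g,\qquad g(D,\cdot)=dK,\qquad K=\tfrac12g(D,D)=6\pi^2\sum_{A\ne B}\frac{Q_A^2Q_B}{|x_{AB}|^2}.\tag{2.3}$$

The tip $K\to0$ is thus the limit in which all separations are large.

### 2.2. A Variational Formula

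We smear the sources, as in [12], and then complete a square by solving a Dirac equation, in the manner of [13].

Choose a smooth radial function $\varphi\ge0$ with unit integral and support in the unit ball. Set

$$\rho_A=4\pi^2Q_A\,\epsilon^{-4}\varphi\big((X-x_A)/\epsilon\big),$$

and let $\psi_A$ be the decaying solution of $-\nabla^2\psi_A=\rho_A$. Then $\psi_A=O(\epsilon^{-2})$ and $0<\psi_A\le Q_Ah_A$, with equality for $|X-x_A|\ge\epsilon$. Write $\psi=\sum\psi_A$ and $\rho=\sum\rho_A$, and let $g^\epsilon$ be (2.1) with $L$ replaced by $-\int\psi^3$.

At each point of $\mathcal M_N$, $g^\epsilon\to g$ as $\epsilon\to0$. Indeed, the one-body terms of the potential are constant. The term $-3\int\psi_A^2\psi_B$ contributes $3|v_A-v_B|^2\int\psi_A^2\rho_B$, and these contributions tend to (2.2). The three-body terms are mollifications of functions that are smooth on $\mathcal M_N$.

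For a vector field $u$ on $\mathbb R^4$ define $(\mathcal Du)^\alpha=\nabla\cdot(I^\alpha u)$. The four vectors $I^\alpha u$ are orthogonal and of equal length. Hence $\mathcal D=\gamma_i\partial_i$ with real matrices obeying

$$\gamma_i^T\gamma_j+\gamma_j^T\gamma_i=2\delta_{ij},$$

and $\mathcal D^*\mathcal D=\mathcal D\mathcal D^*=-\nabla^2$. With $V=\sum\psi_Av_A$, differentiation under the integral gives

$$g^\epsilon(v,v)=3\sum_A\int\psi^2\rho_A|v_A|^2-6\int\psi\,|\mathcal DV|^2.\tag{2.4}$$

Let $u$ be smooth with bounded gradient. Since $\psi=O(|X|^{-2})$, no surface terms arise in what follows. Expand

$$\psi^{-1}|\mathcal D(\psi^2u)|^2=\psi^3|\mathcal Du|^2+2\nabla\psi\cdot\nabla(\psi^2|u|^2)+\frac43\sum_{i\ne j}\partial_i(\psi^3)\,\gamma_iu\cdot\gamma_j\partial_ju,$$

and integrate the last two terms by parts. Second derivatives of $u$ cancel because $\gamma_i^T\gamma_j=-\gamma_j^T\gamma_i$ for $i\neq j$. The last term therefore becomes $-\frac43\psi^3(|\mathcal Du|^2-|\nabla u|^2)$, and

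$$\int\psi^{-1}|\mathcal D(\psi^2u)|^2=2\int\rho\,\psi^2|u|^2+\frac43\int\psi^3\Big(|\nabla u|^2-\frac14|\mathcal Du|^2\Big).\tag{2.5}$$

Now define

$$\mathcal E(u)=3\sum_A\int\psi^2\rho_A|u-v_A|^2+2\int\psi^3\Big(|\nabla u|^2-\frac14|\mathcal Du|^2\Big).\tag{2.6}$$

Both integrands are nonnegative, since $|\mathcal Du|^2\le4|\nabla u|^2$. Equations (2.4) and (2.5), together with $\mathcal D^*\mathcal DV=\sum\rho_Av_A$, give

$$\mathcal E(u)=g^\epsilon(v,v)+\frac32\int\psi^{-1}\big|\mathcal D(\psi^2u)-2\psi\,\mathcal DV\big|^2.\tag{2.7}$$

The last term vanishes for $\psi^2u=\mathcal D^*(-\nabla^2)^{-1}(2\psi\,\mathcal DV)$. The source here is $O(|X|^{-5})$ with gradient $O(|X|^{-6})$. Thus $\psi^2u$ is $O(|X|^{-3})$ with gradient $O(|X|^{-4})$, and this $u$ has bounded gradient. We conclude that

$$g^\epsilon(v,v)=\min_u\mathcal E(u),\tag{2.8}$$

where $u$ runs over smooth vector fields with bounded gradient.

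### 2.3. Bounds on the Metric

For fixed $u$, (2.6) can only decrease when all charges other than $Q_A$ and $Q_B$ are set to zero. Minimizing and letting $\epsilon\to0$ gives $g\ge g_{AB}$ for every pair. In particular, $g$ is positive definite.

For an upper bound take $u=\sum\vartheta_Av_A$, with $\vartheta_A=h_A^2/\sum_Bh_B^2$. Then $u-v_A=O(|X-x_A|^4)$, so the first term of (2.6) vanishes as $\epsilon\to0$. Moreover

$$\nabla u=2\sum_{A<B}\vartheta_A\vartheta_B\,\nabla\ln(h_A/h_B)\otimes(v_A-v_B),$$

so that

$$g(v,v)\lesssim\sum_{A<B}|v_A-v_B|^2\int d^4X\,\frac{h_A^4h_B^4}{(h_A+h_B)^5}\,\big|\nabla\ln(h_A/h_B)\big|^2 .$$

The integrand is bounded and decays as $|X|^{-10}$. By scaling, the integral is a constant times $|x_{AB}|^{-4}$. Hence

$$g\simeq\sum_{A<B}\frac{|dx_{AB}|^2}{|x_{AB}|^4}.\tag{2.9}$$

We will need this in recursive form. If $x_A$ is the point nearest to $x_N$, then $|x_{NA}|\le|x_{NB}|$ and $|x_{AB}|\le2|x_{NB}|$ for all $B<N$. Since $dx_{NB}=dx_{NA}+dx_{AB}$, it follows that

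$$g^{(N)}\simeq g^{(N-1)}+\frac{|dx_{NA}|^2}{|x_{NA}|^4},\tag{2.10}$$

where $g^{(N-1)}$ is the metric of the first $N-1$ black holes.

## 3. Chiral Primaries

In this section we turn the chiral primary conditions into a $\bar\partial$ problem and exhibit a family of independent, normalizable, $\bar\partial$-closed forms.

### 3.1. Chiral Primaries and $(0,q)$-Forms

According to [3], a state is a $(p,0)$-form $f$ with norm

$$\|f\|^2=\int|f|^2e^{-2K}d\nu,\qquad d\nu=e^{-\phi}\sqrt{\det g}\;d^{4r}x,\qquad \phi=\tfrac14\ln\det g.\tag{3.1}$$

A chiral primary is a normalizable solution of

$$\partial f=0,\qquad \partial K\wedge f=0,\qquad\bar\partial*e^{-\phi}f=0,\tag{3.2}$$

where $*$ is the complex-linear Hodge star. We take this as the definition of $\mathcal H_N$.

Let $\Omega=\bigwedge_{B=2}^Nd^2x_{B1}$ be the constant holomorphic volume form. Define a $(0,q)$-form $\omega$, with $q=2r-p$, by

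$$*e^{-\phi}f=\Omega\wedge\omega.$$

Since $|\Omega|$ is a constant times $e^{-\phi}$, this map is a pointwise isometry up to a constant. It commutes with $SU(2)_L$ and with permutations that preserve the charges, because these preserve $g$ and $\Omega$.

Let $\delta$ be the formal adjoint of $\bar\partial$ for the measure $d\nu$, and let $\iota$ be contraction with $\bar E=\sum\bar x_A\cdot\partial/\partial\bar x_A$. By (2.3), $-\iota$ is the adjoint of $\bar\partial K\wedge$. Therefore

$$|\iota\omega|^2\le K|\omega|^2,\qquad \delta\big(F(K)\,\omega\big)=F\,\delta\omega+F'\,\iota\omega ,\tag{3.3}$$

and the formal adjoint of $\bar\partial$ for the norm (3.1) is $\bar\partial^\dagger=\delta-2\iota$.

For any $(0,q)$-form $u$, the density $\langle u,\omega\rangle\,d\nu$ is a constant times $\bar u\wedge f\wedge\bar\Omega$. So the three conditions (3.2) become, in the same order,

$$\delta\omega=0,\qquad\iota\omega=0,\qquad\bar\partial\omega=0.\tag{3.4}$$

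We say that $\omega$ has weight $k$ if $\sigma_t^*\omega=t^{-k}\omega$ for $|t|=1$. In [3], $J_R^3$ rotates the coefficient functions of $f$ but not the differentials, and it equals $\frac12$ on $\partial K$. In the present variables this reads

$$2J_R^3=k-q.\tag{3.5}$$

The measure $d\nu$ is invariant under $\sigma_t$. For real $t>0$ and any $(0,q)$-form $u$ one then has

$$\int F(K)\,|\sigma_t^*u|^2d\nu=t^{-2q}\int F(t^2K)\,|u|^2d\nu.\tag{3.6}$$

We will often work on the regions

$$W_N(b)=\{\,|x_{AB}|>b\ \text{ for all }A\ne B\,\},\qquad b\geq 1.$$

The function $K$ is bounded there, so we omit the factor $e^{-2K}$ from norms on these regions.

### 3.2. Tree Forms

On $\mathbb C^2\setminus\{0\}$ consider the Bochner–Martinelli form and its holomorphic derivatives,

$$\beta(w)=\frac{\bar w^1d\bar w^2-\bar w^2d\bar w^1}{4\pi^2|w|^4},\qquad
\beta_m=\frac{(-\partial_w)^m}{m!}\beta=\frac{(|m|+1)!}{m!}\,\frac{\bar w^m}{|w|^{2|m|}}\,\beta,\tag{3.7}$$

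where $m\in\mathbb N^2$ is a multi-index. These forms are $\bar\partial$-closed. On all of $\mathbb C^2$, $\bar\partial(d^2w\wedge\beta)$ is the unit delta function.

By a tree we mean a choice of $a(B)<B$ for each $B=2,\dots,N$. There are $(N-1)!$ trees. For each of them the vectors $w_B=x_B-x_{a(B)}$ are linear coordinates. The tree forms are

$$\omega_{a,\mathbf m}=\beta_{m_2}(w_2)\wedge\dots\wedge\beta_{m_N}(w_N).\tag{3.8}$$

They have degree $r$ and weight $k=2r+|\mathbf m|$. They are homogeneous, meaning that $\sigma_t^*\omega=t^{-k}\omega$ for all $t\in\mathbb C^*$.

We first check that they are normalizable. By (2.9), $|d\bar x_{NA}|\lesssim|x_{NA}|^2$. Hence, uniformly in $m$,

$$|\beta_m(x_{NA})|\lesssim4^{|m|}\,|x_{NA}|^{-1-|m|}.$$

Put

$$\ell(x_N)=\max\Big(1,\ \min_{A<N}|x_{NA}|\Big).$$

On $W_N(1)$, (2.10) gives $d\nu_N\simeq\ell^{-4}d^4x_N\,d\nu_{N-1}$. For $s>4$ the integral $\int\ell^{-s}d^4x_N$ is bounded independently of $x_1,\dots,x_{N-1}$. It follows that for any form $v$ on $W_{N-1}(b)$,

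$$\|\beta_m(x_{NA})\wedge v\|_{W_N(b)}\lesssim(4/b)^{|m|}\,\|v\|_{W_{N-1}(b)}.\tag{3.9}$$

By induction, tree forms are square integrable on $W_N(1)$. This region contains $\{K<s\}$ for small $s$, so homogeneity and (3.6) give, for all $s$,

$$\int_{K<s}|\omega_{a,\mathbf m}|^2d\nu=C\,s^{\,r+|\mathbf m|},\qquad C<\infty.\tag{3.10}$$

The norm (3.1) is therefore finite.

Next we construct dual test forms. Fix a smooth radial function $\chi(w)$ equal to $1$ for $|w|\le2$ and to $0$ for $|w|\ge3$, and set

$$\tau_{a,\mathbf m}=\Omega\wedge\bigwedge_{B=2}^Nw_B^{m_B}\,\bar\partial\big[\chi(10^Bw_B)\big].$$

Each $x_{AB}$ is a signed sum of distinct $w_C$ with $C\le\max(A,B)$. On the support of $\tau_{a,\mathbf m}$ the largest term dominates, and $|x_{AB}|\ge\frac53\,10^{-\max(A,B)}$. So $\tau_{a,\mathbf m}$ is a $\bar\partial$-closed form with compact support in $\mathcal M_N$.

In $\int\tau_{a,\mathbf m}\wedge\omega_{a',\mathbf m'}$, integrate first over $x_N$. Up to sign, this gives the Taylor coefficient of order $m_N'$ of $w_N^{m_N}\chi(10^Nw_N)$ at $x_N=x_{a'(N)}$. The cutoff equals one near $x_{a(N)}$ and vanishes near the other points. Repeating for $x_{N-1},\dots,x_2$, we obtain

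$$\int\tau_{a,\mathbf m}\wedge\omega_{a',\mathbf m'}=\pm\,\delta_{aa'}\,\delta_{\mathbf{mm}'}.\tag{3.11}$$

## 4. Widely Separated Black Holes

In this section we prove the following statement. Let $\Lambda_N=100^N$. There are bounded operators $T$ and $\Pi$, from square integrable $(0,q)$-forms on $W_N(1)$ to square integrable forms on $W_N(\Lambda_N)$, such that $T$ lowers the degree by one, $\Pi$ takes values in the closed span of the tree forms, and

$$u=\bar\partial Tu+T\bar\partial u+\Pi u\qquad\text{on }W_N(\Lambda_N)\tag{4.1}$$

whenever $u$ and $\bar\partial u$ are square integrable on $W_N(1)$. Derivatives are taken in the sense of distributions, and no boundary condition is imposed.

Conjugating by $\sigma_b^*$ gives operators $T_b$ and $\Pi_b$ from $W_N(b)$ to $W_N(\Lambda_Nb)$ with the same properties. By (3.6),

$$\|T_b\|=\|T\|/b.\tag{4.2}$$

The proof is by induction. For $N=1$ the space is a point, the only tree form is $1$, and we take $T=0$, $\Pi=1$.

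### 4.1. Solving in the Last Position

Let $Y=W_{N-1}(10)$. Fix the translations by $x_1=0$, and let $x=x_N$ range over all of $\mathbb C^2$, including the points $x_A$.

We first define a norm for forms $v$ on $Y\times\mathbb C^2$. Where $x_A$ is the point nearest to $x$, write $v=v_0+v_1+v_2$ according to the degree in $d\bar x-d\bar x_A$. Let $|v_j|$ be computed with $g^{(N-1)}$ on $Y$ and with the flat norm for $d\bar x-d\bar x_A$. Set

$$F_j=\ell^{\,2j-2}|v_j|,\qquad\|v\|^2=\int_Yd\nu_{N-1}\int d^4x\,\big(F_0^2+F_1^2+F_2^2\big).\tag{4.3}$$

By (2.10), this is equivalent to the original norm wherever all $|x-x_A|>1$.

Now apply the Bochner–Martinelli operator in the variable $x$:

$$(Pv)(x)=\int_{x'}d^2x'\wedge\beta(x-x')\wedge v(x').\tag{4.4}$$

The main point is that $P$ is bounded for the norm (4.3), even though the splitting of $v$ changes with the nearest neighbor.

Suppose $x'$ is nearest to $x_A$ and $x$ is nearest to $x_B$. The kernel has size $|x-x'|^{-3}$ and is linear in $(d\bar x-d\bar x_A)-(d\bar x'-d\bar x_A)$. The integral selects the terms of degree two in $d\bar x'-d\bar x_A$. Thus $v_0$ does not contribute, $v_1$ contributes a form on $Y$, and $v_2$ contributes a form on $Y$ wedged with

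$$d\bar x-d\bar x_A=(d\bar x-d\bar x_B)+d\bar x_{BA}.$$

The extra term obeys

$$|d\bar x_{BA}|\lesssim|x_{AB}|^2\lesssim\ell(x)^2+|x-x'|^2+\ell(x')^2 .$$

Consequently the functions $F_j$ of $Pv$ are bounded by integrals of those of $v$ against the three kernels

$$\frac1{\ell(x)^2\,|x-x'|^3},\qquad\frac1{|x-x'|^3\,\ell(x')^2},\qquad\frac1{\ell(x)^2\,|x-x'|\,\ell(x')^2}.\tag{4.5}$$

By the Hardy–Littlewood–Sobolev inequality on $\mathbb R^4$ [14], convolution with $|x|^{-3}$ maps $L^2$ to $L^4$, and convolution with $|x|^{-1}$ maps $L^{8/7}$ to $L^8$. The function $\ell^{-2}$ is bounded in $L^4$ and in $L^{8/3}$, uniformly over $Y$. Hölder's inequality then shows that the first and third kernels are uniformly bounded on $L^2$. The second is the transpose of the first. Hence $P$ is bounded.

For forms with compact support in $x$, the Bochner–Martinelli–Koppelman formula [15] gives

$$v=\bar\partial Pv+P\bar\partial v.\tag{4.6}$$

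Here $\bar\partial$ includes the derivatives along $Y$, which anticommute with $P$.

To extend (4.6) to all $v$ for which $v$ and $\bar\partial v$ have finite norm, apply it to $\chi(x/b)\,v$ and let $b\to\infty$. Since $P$ is bounded, only the term $P(\bar\partial[\chi(x/b)]\wedge v)$ needs attention. Over a compact subset of $Y$ the Euclidean components of $v$ are $\lesssim\ell^2F$, where $F=F_0+F_1+F_2$. For bounded $x$ this term is therefore at most a constant times

$$b^{-3}\cdot b^{-1}\cdot b^2\int_{2b<|x'|<3b}F\,d^4x'\;\lesssim\;\Big(\int_{|x'|>2b}F^2\,d^4x'\Big)^{1/2}.$$

The right side tends to zero in $L^2(Y)$. So (4.6) holds for all such $v$.

### 4.2. The Multipole Expansion

Take $|w'|\le3$ and $|w|\ge100$, and define

$$\eta=\frac{\bar w-\bar w'}{|w-w'|^2},\qquad\eta_0=\frac{\bar w}{\bar w\cdot(w-w')}.$$

Let $\bar\partial$ act on both $w$ and $w'$. From (3.7),

$$4\pi^2\beta(w-w')=\det(\eta,\bar\partial\eta),\qquad 4\pi^2\sum_mw'^m\beta_m(w)=\det(\eta_0,\bar\partial\eta_0).$$

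We compare these by the usual argument for Cauchy–Fantappiè kernels [15]. Since $\eta\cdot(w-w')=\eta_0\cdot(w-w')=1$, each of $\eta-\eta_0$, $\bar\partial\eta$ and $\bar\partial\eta_0$ annihilates $w-w'$. In two dimensions this forces $\det(\eta-\eta_0,\bar\partial\eta)=\det(\eta-\eta_0,\bar\partial\eta_0)=0$. Hence

$$\beta(w-w')=\sum_mw'^m\beta_m(w)+\bar\partial s,\qquad s=\frac{\det(\eta_0,\eta)}{4\pi^2}=O(|w|^{-3}).\tag{4.7}$$

Let $u$ be a form on $W_N(1)$. For $A<N$ put $w=x-x_A$ and $w'=x'-x_A$, and define

$$S_Au=\int_{w'}s\,d^2w'\wedge\bar\partial\chi(w')\wedge u,\qquad
\mathrm{Res}_{A,m}u=-\int_{w'}w'^m\,d^2w'\wedge\bar\partial\chi(w')\wedge u.\tag{4.8}$$

The first is a form on $W_N(\Lambda_N)$. The second is a form on $Y$, and $\mathrm{Res}_{A,m}$ anticommutes with $\bar\partial$.

Both integrals run over $2\le|w'|\le3$, where the metric is equivalent to $g^{(N-1)}+|dw'|^2$. The Cauchy–Schwarz inequality gives

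$$\|\mathrm{Res}_{A,m}u\|_Y\lesssim3^{|m|}\,\|u\|_{W_N(1)}.\tag{4.9}$$

It also shows that $S_A$ is bounded, because $S_Au$ contains only differentials along $Y$ and $|s|\lesssim\ell^{-3}$.

### 4.3. The Induction

Let $\chi_0=1-\sum_{A<N}\chi(x-x_A)$. If $u$ and $\bar\partial u$ are square integrable on $W_N(1)$, then $\chi_0u$ extends by zero to $Y\times\mathbb C^2$, and (4.6) gives

$$\chi_0u=\bar\partial P(\chi_0u)+P(\chi_0\bar\partial u)-\sum_AP\big(\bar\partial\chi(x-x_A)\wedge u\big).$$

On $W_N(\Lambda_N)$ we have $\chi_0=1$, and (4.7) gives

$$P\big(\bar\partial\chi(x-x_A)\wedge u\big)=\bar\partial S_Au+S_A\bar\partial u-\sum_m\beta_m(x_{NA})\wedge\mathrm{Res}_{A,m}u .$$

Let $T'$ and $\Pi'$ be the operators for $N-1$ black holes at scale $b=10$. Applying their homotopy formula to each $\mathrm{Res}_{A,m}u$ yields (4.1), with

$$\begin{aligned}Tu&=P(\chi_0u)-\sum_AS_Au-\sum_{A,m}\beta_m(x_{NA})\wedge T'\,\mathrm{Res}_{A,m}u,\\
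\Pi u&=\sum_{A,m}\beta_m(x_{NA})\wedge\Pi'\,\mathrm{Res}_{A,m}u.\end{aligned}\tag{4.10}$$

By (3.9) and (4.9), the terms of both series have operator norm $\lesssim(12/\Lambda_N)^{|m|}$, so the series converge. Wedging with $\beta_m(x_{NA})$ is bounded and takes tree forms to tree forms, up to sign. Thus $\Pi$ has the required range, and the induction is complete.

## 5. The Space of Chiral Primaries

In this section we use (4.1) to show that there is exactly one chiral primary for each tree form.

### 5.1. Integration by Parts

The metric (2.9) is incomplete: clusters of black holes can separate to infinity along paths of finite length. We must show that these loci produce no boundary terms. The argument follows the pattern of Cheeger's for conical singularities [16].

Call $u$ admissible if $u$ and $\bar\partial u$ have finite norm (3.1). Call it approximable if there are smooth compactly supported $u_j$ with $u_j\to u$ and $\bar\partial u_j\to\bar\partial u$ in that norm. We prove by induction on $N$ that every admissible form is approximable. The case $N=1$ is trivial.

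Both properties survive multiplication by bounded smooth functions with bounded gradient. By (2.9), the functions $1/|x_{AB}|$ and $K^{1/2}$ have bounded gradient. Using cutoffs in $K^{1/2}/b$ with $b\to\infty$, we may assume that $K$ is bounded on the support of $u$.

*Away from the tip.* Suppose first that $K$ is also bounded away from zero on the support. The vector $\kappa=(1/|x_{AB}|)_{A<B}$ then ranges over a set whose closure is compact and does not contain $0$. At a point $\kappa^*$ of this closure, the condition $\kappa^*_{AB}>0$ groups the black holes into $N'<N$ clusters, by the triangle inequality. A partition of unity in $\kappa$ reduces us to forms supported where $\kappa$ is close to one such $\kappa^*$.

Choose one black hole from each cluster, and let $\xi$ denote the positions of the others relative to the chosen member of their cluster. On the support, $\xi$ lies in a compact set of configurations without collisions. The chosen black holes lie in $W_{N'}(2b)$, where $b$ may be taken much larger than the clusters. On a slightly larger region $O\times W_{N'}(b)$, (2.9) gives

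$$g^{(N)}\simeq|d\xi|^2+g^{(N')}.$$

Embed $O$ in a flat complex torus, extend $u$ by zero to the product of the torus with $\mathcal M_{N'}$, and expand in Fourier modes in $\xi$. The partial sums converge to $u$, and their $\bar\partial$ derivatives converge to $\bar\partial u$. Since $\bar\partial_\xi$ is bounded on each mode, the coefficients are admissible forms on $\mathcal M_{N'}$. They are approximable by the induction hypothesis.

Multiply the resulting approximations by a cutoff in $\xi$ and in the inverse separations, equal to one on the support of $u$ and supported in $O\times W_{N'}(b)$. This shows that $u$ is approximable on $\mathcal M_N$.

*Tree forms at the tip.* Let $\zeta$ be a smooth function equal to one near $0$, with support so small that $\zeta(K)$ is supported in $W_N(2\Lambda_N)$. Put $\zeta_b=\zeta(b^2K)$, so that $|\bar\partial\zeta_b|\lesssim b$.

If $\omega$ is a tree form, then $\zeta_b\omega$ is approximable. To see this, multiply it by the function $\theta_\epsilon$ that rises from $0$ at $K=\epsilon^2$ to $1$ at $K=\epsilon$, linearly in $\ln K$. The product is approximable by the previous step. By (3.10) and $r\ge1$, the error in its derivative is controlled by

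$$\int|\bar\partial\theta_\epsilon|^2|\omega|^2d\nu\lesssim\frac1{(\ln\epsilon)^2}\int_{\epsilon^2}^{\epsilon}\frac{dK}K=\frac1{|\ln\epsilon|}\to0 .$$

Since tree forms are closed, the conclusion passes to their closed span on $W_N(\Lambda_Nb)$. In particular, $\zeta_b\Pi_bu$ is approximable.

*General forms at the tip.* Define

$$e_b=\bar\partial(\zeta_bT_bu)+\zeta_bT_b\bar\partial u .$$

Equation (4.1) and its $\bar\partial$ derivative give

$$e_b=\bar\partial\zeta_b\wedge T_bu+\zeta_b(u-\Pi_bu),\qquad
\bar\partial e_b=\bar\partial\zeta_b\wedge T_b\bar\partial u+\zeta_b\bar\partial u .$$

By (4.2), $\|e_b\|\lesssim\|u\|_{W_N(b)}$ and $\|\bar\partial e_b\|\lesssim\|\bar\partial u\|_{W_N(b)}$, uniformly in $b$. Both tend to zero as $b\to\infty$. The admissible form $u-e_b-\zeta_b\Pi_bu$ vanishes for small $K$, so it is approximable. Hence $u-e_b$ is approximable, and so is its limit $u$.

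We conclude that

$$\langle v,\bar\partial u\rangle=\langle\bar\partial^\dagger v,u\rangle\tag{5.1}$$

whenever the four forms that appear have finite norm.

### 5.2. Harmonic Forms

Call a normalizable form harmonic if $\bar\partial\omega=\bar\partial^\dagger\omega=0$. Harmonic forms are smooth by elliptic regularity, and normalizable solutions of (3.4) are harmonic. The converse follows formally from the superconformal algebra [3,4]. We give a proof that makes no assumption about operator domains.

It suffices to treat a harmonic $\omega$ of definite degree $q$ and weight $k$. For $1\le t\le2$ put $\omega_t=t^k\sigma_t^*\omega$. Cartan's formula gives $t\,\partial_t\omega_t=2\mathcal L_{\bar E}\,\omega_t=2\bar\partial\iota\omega_t$. Thus

$$\omega_t-\omega=\bar\partial v_t,\qquad v_t=2\int_1^t\iota\omega_s\,\frac{ds}s.\tag{5.2}$$

By (3.6),

$$\|\omega_t\|^2=t^{2(k-q)}\!\int e^{-2t^2K}|\omega|^2d\nu,\qquad
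\|\iota\omega_t\|^2=t^{2(k-q+1)}\!\int e^{-2t^2K}|\iota\omega|^2d\nu.\tag{5.3}$$

With (3.3) this gives $\|\iota\omega_t\|\lesssim(t-1)^{-1/2}\|\omega\|$, so $v_t$ is admissible. By (5.1), $\omega$ is orthogonal to $\bar\partial v_t$, and hence $\|\omega_t\|\ge\|\omega\|$. Equivalently,

$$\int\big(e^{-2K}-e^{-2t^2K}\big)|\omega|^2d\nu\le\big(1-t^{2(q-k)}\big)\|\omega\|^2 .$$

Divide by $t-1$ and let $t\to1$. Fatou's lemma shows that $K^{1/2}\omega$ is normalizable, and therefore so is $\iota\omega$. Now $\iota\omega_t\to\iota\omega$ pointwise, and by (5.3) the norms converge. So the convergence holds in norm.

Rescaling the equation $\delta\omega=2\iota\omega$ gives $\delta\omega_t=2t^{-2}\iota\omega_t$. Using (5.1) once more,

$$0\le\|\bar\partial v_t\|^2=\langle\omega_t,\bar\partial v_t\rangle=-2(1-t^{-2})\langle\iota\omega_t,v_t\rangle=-8(t-1)^2\big(\|\iota\omega\|^2+o(1)\big).$$

This forces $\iota\omega=0$, and then $\delta\omega=0$ and $\omega_t=\omega$. So the chiral primaries are exactly the harmonic forms, and those of definite weight are homogeneous.

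### 5.3. Completeness

Let $\hat\omega_{a,\mathbf m}$ be the orthogonal projection of $\omega_{a,\mathbf m}$ onto the harmonic forms. It is a chiral primary with the same degree and weight.

Within the normalizable closed forms, the harmonic forms are the orthogonal complement of the forms $\bar\partial u$ with $u$ smooth and compactly supported. Hence $\omega_{a,\mathbf m}-\hat\omega_{a,\mathbf m}$ is a limit of such forms, and it integrates to zero against every compactly supported $\bar\partial$-closed form. By (3.11), the $\hat\omega_{a,\mathbf m}$ are linearly independent.

Now let $\omega$ be a chiral primary of degree $q$ and weight $k$ that is orthogonal to all the $\hat\omega_{a,\mathbf m}$. It is then orthogonal to all tree forms. Choose a smooth nonzero $\zeta\ge0$ with compact support in $(0,\infty)$, such that $\zeta(K)$ is supported in $W_N(2\Lambda_N)$. We claim that

$$\int\zeta(K)\,\langle\omega,\omega_{a,\mathbf m}\rangle\,d\nu=0 .\tag{5.4}$$

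This is clear if the degrees or weights differ. If they agree, homogeneity implies that the measure $\langle\omega,\omega_{a,\mathbf m}\rangle d\nu$, pushed forward by $K$, is $C\,K^{k-q-1}dK$. Orthogonality for the weight $e^{-2K}$ gives $C=0$, which proves (5.4).

By (4.1), $\omega=\bar\partial T\omega+\Pi\omega$ on the support of $\zeta(K)$. Therefore

$$\int\zeta(K)|\omega|^2d\nu=\int\langle\zeta(K)\omega,\bar\partial T\omega\rangle\,d\nu+\int\zeta(K)\langle\omega,\Pi\omega\rangle\,d\nu .$$

The second term vanishes by (5.4). In the first, multiply $T\omega$ by a cutoff in $K$ that equals one near the support of $\zeta$, so that it becomes an admissible form on $\mathcal M_N$. Equations (3.3) and (3.4) give $\delta(\zeta(K)\omega)=0$, so this term vanishes by (5.1). Thus $\omega$ vanishes on a shell of values of $K$, and by homogeneity it vanishes everywhere.

There are finitely many tree forms of each weight. We conclude that, in each weight, the $\hat\omega_{a,\mathbf m}$ are a basis of the chiral primaries. All of them have $p=q=N-1$, which recovers the vanishing theorem of [4], now for arbitrary charges. By (3.5) they carry

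$$2J_R^3=N-1+|\mathbf m|.\tag{5.5}$$

## 6. Black Hole Bound States

In this section we find how rotations and permutations act on these states and compute the generating functions.

### 6.1. Distinguishable Black Holes

Identify two smooth closed $(0,r)$-forms if they have equal integrals against all compactly supported $\bar\partial$-closed $(2r,r)$-forms. The group $S_N\times SU(2)_L$ acts on the resulting classes. So do the constant holomorphic vector fields, since the derivative of a closed test form is again one. These vector fields form the representation $\mathbb C^2\otimes\mathbb C^{N-1}$.

Let $\mathcal F$ be the span of the classes of tree forms, and $\mathcal F_0$ its subspace with $\mathbf m=\mathbf 0$. By section 5.3, passing to classes maps the chiral primaries isomorphically onto $\mathcal F$, weight by weight. The form $\omega_{a,\mathbf m}$ equals $(-\partial_w)^{\mathbf m}\omega_{a,\mathbf 0}/\mathbf m!$, and for each tree the $\partial/\partial w_B$ are a basis of the constant vector fields. Together with (3.11), this shows that differentiation is an isomorphism

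$$\mathcal F_0\otimes\mathrm{Sym}\big(\mathbb C^2\otimes\mathbb C^{N-1}\big)\cong\mathcal F.\tag{6.1}$$

The space $\mathcal F_0$ consists of $(N-1)!$ singlets of $SU(2)_L$. With (5.5), this proves (1.3). The cases $N=2$ and $N=3$ agree with [4].

The number of $SU(2)_L$ multiplets of spin $j_L$ with $J^3_R=j_R$ follows from the Cauchy decomposition of the symmetric algebra. Put $l_\pm=j_R\pm j_L-\frac12(N-1)$. The number is $(N-1)!$ times the dimension of the $GL(N-1)$ representation with two rows of lengths $l_+$ and $l_-$. For $N\ge3$ it is

$$(N-1)!\;\frac{2j_L+1}{l_++1}\binom{l_++N-2}{N-2}\binom{l_-+N-3}{N-3}\tag{6.2}$$

when $l_\pm$ are nonnegative integers, and zero otherwise.

### 6.2. Identical Black Holes

The space $\mathcal F$ does not depend on the charges. When the charges are equal, $S_N$ preserves the chiral primaries. It therefore preserves $\mathcal F$ and its lowest weight subspace $\mathcal F_0$, and (6.1) is equivariant.

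To identify $\mathcal F_0$, send $\omega$ to the de Rham class of the closed $3r$-form $\Omega\wedge\omega$. If $\alpha$ is a compactly supported $d$-closed $r$-form, then $\Omega\wedge\alpha$ is one of our test forms. By Poincaré duality the map is therefore well defined on classes. It is injective on $\mathcal F_0$ by (3.11), since $\tau_{a,\mathbf 0}=\Omega\wedge\bigwedge_Bd[\chi(10^Bw_B)]$.

It is known [11,17] that for configurations in even-dimensional Euclidean space the top cohomology has dimension $(N-1)!$, and that

$$H^{3r}(\mathcal M_N,\mathbb C)\cong\mathrm{sgn}\otimes\mathrm{Ind}_{\mathbb Z_N}^{S_N}\,e^{2\pi i/N},\tag{6.3}$$

where $\mathbb Z_N$ is generated by an $N$-cycle. The dimensions agree, so $\mathcal F_0\cong H^{3r}(\mathcal M_N,\mathbb C)$. This proves (1.2).

The primitive $d$th roots of unity sum to $\mu(d)$. The character of (6.3) is therefore

$$\frac1N\,(-1)^{N-N/d}\,\mu(d)\,d^{N/d}\,(N/d)!$$

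on a permutation consisting of $N/d$ cycles of length $d$, and it vanishes on all other permutations. On such a permutation the graded trace over the symmetric algebra is $\Delta_1/\Delta_d^{N/d}$.

Suppose there are $N_i$ identical black holes of species $i$, with $\sum N_i=N$. The states on the quotient moduli space are the forms invariant under $\prod S_{N_i}$. The fraction of $S_{N_i}$ whose cycles all have length $d$ is $1/\big(d^{N_i/d}(N_i/d)!\big)$. Averaging over the group gives

$$Z_{\{N_i\}}=\frac{z^{N-1}\Delta_1}N\sum_{d\,|\,\gcd(N_i)}(-1)^{N-N/d}\,\mu(d)\,\frac{(N/d)!}{\prod_i(N_i/d)!}\;\frac1{\Delta_d^{\,N/d}}.\tag{6.4}$$

A single species gives (1.4). Any other choice of statistics can be read off from (1.2) in the same way.

For $N\ge3$ one has

$$\sum_{d|N}(-1)^{N-N/d}\mu(d)=\sum_{j=0}^{N-1}\big((-1)^{N-1}e^{2\pi i/N}\big)^j=0 ,$$

and expanding (1.4) gives

$$Z_N^{\rm sym}=(y+y^{-1})\,z^N+O(z^{N+1}).\tag{6.5}$$

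Thus for three or more identical black holes, all $(N-1)!$ states of the lowest level are projected out. The lowest bound state is a single multiplet with $(j_L,j_R)=(\frac12,\frac N2)$.

### 6.3. $\mathcal I_{BH}$

The index $\mathcal I_{BH}(j_L)$ of [3] is the sum of $(-)^{2J_R^3}$ over chiral primaries of spin $j_L$. For $N=2$, (1.3) contains one multiplet for each $j_L$, with $j_R=j_L+\frac12$. This reproduces $\mathcal I_{BH}(0)=-1$.

For $N\ge3$ the sum at fixed $j_L$ does not converge. By (1.2), all its terms have the same sign $(-)^{N-1+2j_L}$. Moreover, with $\partial_A$ the holomorphic gradient in $x_A$,

$$\sum_{A,B,C}\det(\partial_A-\partial_B,\ \partial_A-\partial_C)^2$$

is a nonzero element of the symmetric algebra, invariant under $S_N\times SU(2)_L$. Multiplication by it is injective and raises $j_R$ by two. So any $j_L$ that occurs does so infinitely often, whether or not the black holes are identical.

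A finite index is obtained by also fixing $J_R^3+R^3$, where $R$ generates the second $SU(2)$ of $D(2,1;0)$. This combination commutes with the supercharge that defines the index [7]. On $(p,0)$-forms $R^3=\frac12(N-1-p)$ [3,4], which vanishes on all the states found here. We conclude that

$$\mathrm{Tr}_{\mathcal H_N}(-)^{2J_R^3}\,y^{2J_L^3}\,z^{2(J_R^3+R^3)}=(N-1)!\left[\frac{-z}{(1+yz)(1+z/y)}\right]^{N-1}\tag{6.6}$$

for distinguishable black holes, while for identical ones the index is $Z_N^{\rm sym}(y,-z)$. No cancellations occur, so these indices determine the full spectrum of chiral primaries.

These results concern the sigma model (2.1). They do not address the higher-derivative corrections or the black hole fragmentation discussed in [3].
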